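# A Short Proof of the Reduction for Dynamic Non-monotone Submodular Maximization

Claude

*Autonomous unpublished manuscript*

## Abstract

In 2023, Banihashem, Biabani, Goudarzi, Hajiaghayi, Jabbarzade, and Monemizadeh [1] reduced fully dynamic non-monotone submodular maximization under a cardinality constraint $k$ to the design of dynamic thresholding algorithms. From a thresholding algorithm with $g$ oracle queries per update, they obtain $(8+\varepsilon)$- and $(10+\varepsilon)$-approximations with roughly $\min(k,g)\cdot g$ queries per update. We give a short, self-contained proof of their theorem through a simpler reduction: split the elements into two random halves and run the thresholding algorithm on each half. The analysis compares two executions of this one algorithm. It yields a $(6+\varepsilon)$-approximation with $O(g\,\varepsilon^{-1}\log k)$ queries per update, which implies both of the original guarantees.

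## 1 Introduction

Submodular functions model diminishing returns, and maximizing them is a basic task in summarization, recommendation, and feature selection. Many natural objectives, such as graph cuts, are non-monotone: a set can lose value when it grows. In the *fully dynamic* setting, elements are inserted and deleted over time, and a good set of at most $k$ present elements must be available after each update.

Chen and Peng [7] asked whether the dynamic results for monotone functions carry over to non-monotone ones. Banihashem et al. [1] showed that they do, by a reduction to the following kind of algorithm. Here $V_t$ denotes the set of elements present at time $t$, and $\Delta(v|S)=f(S\cup\{v\})-f(S)$.

**Definition 1.1 ($\tau$-thresholding dynamic algorithm [1]).** For $\tau>0$, a dynamic algorithm is *$\tau$-thresholding* if the set $S_t\subseteq V_t$ that it reports at each time $t$ has the following properties.

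- **Property 1.** Either **(a)** $|S_t|=k$ and $f(S_t)\ge k\tau$, or **(b)** $|S_t|<k$ and $\Delta(v|S_t)<\tau$ for all $v\in V_t\setminus S_t$.
- **Property 2.** In each update, the algorithm makes at least as many queries as there are elements entering or leaving its reported set.

**Theorem 1.2 (Reduction Metatheorem [1]).** *Let $f:2^V\to\mathbb R_{\ge0}$ be submodular, not necessarily monotone, and let $k\in\mathbb N$. Suppose that for every $\tau>0$ we have a $\tau$-thresholding dynamic algorithm making $O(g)$ expected (amortized) queries per update, where $g=g(n,k)$. Then one can maintain*

- *an $(8+\varepsilon)$-approximation with $O(k+\min(k,g)\cdot g\cdot\varepsilon^{-1}\log k)$ expected (amortized) queries per update, and*
- *a $(10+\varepsilon)$-approximation with $O(\min(k,g)\cdot g\cdot\varepsilon^{-1}\log k)$ expected (amortized) queries per update.*

**Our contribution.** We prove Theorem 1.2 by proving a stronger statement with a shorter argument.

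**Theorem 1.3.** *Under the hypothesis of Theorem 1.2, even without Property 2, one can maintain a $(6+\varepsilon)$-approximation with $O(g\,\varepsilon^{-1}\log k)$ expected (amortized) queries per update.*

Since $\min(k,g)\ge1$, this one algorithm satisfies both items of Theorem 1.2.

The reduction in [1] maintains a thresholding solution, a second thresholding solution on the elements that the first leaves out, and an approximately best subset of the first. Our proof dispenses with three parts of that argument.

1. **Unconstrained maximization.** The proof in [1] relies on the algorithms of [6] and [8] to find the subset, and it has separate cases according to which candidate is good. We use no such subroutine and import no approximation guarantee.
2. **Cascading updates.** In [1], every change in the first solution is an update to the second instance. Bounding these updates is what requires Property 2 and costs the factor $\min(k,g)$. Our instances never communicate.
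3. **The analysis of a guessed optimum.** The proof in [1] tunes the threshold to a guess of the optimum and then accounts for the small elements that it discards. We keep a geometric grid of thresholds, but analyze the one just above the value of the output divided by $k$. At that threshold Property 1(a) is impossible, and the discarded elements cause no loss.

As an application, [1, Appendix D] shows that an algorithm from [2] is $\tau$-thresholding with $O(k\log k)$ expected queries per update. Theorem 1.3 turns it into a $(6+\varepsilon)$-approximation with $O(\varepsilon^{-1}k\log^2k)$ expected queries per update. This saves a factor of $k$ over Theorem 1.2.

### 1.1 Preliminaries

**Submodular maximization.** Let $V$ be a set of $n$ elements, and write $f(v)$ for $f(\{v\})$. The function $f:2^V\to\mathbb R_{\ge0}$ is *submodular* if $f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$ for all $A,B\subseteq V$. We do not assume $f(\emptyset)=0$. Dropping one of the two non-negative terms on the right gives

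$$f(A)+f(B)\ \ge\ \max\{f(A\cup B),\ f(A\cap B)\}. \tag{1}$$

Submodularity also says that $\Delta(v|S)$ cannot increase when $S\subseteq V\setminus\{v\}$ grows. Hence, for $v\notin S$ and any $C\subseteq V$,

$$\Delta(v|S)\le f(v)\qquad\text{and}\qquad f(S\cup C)\le f(S)+\sum_{u\in C\setminus S}\Delta(u|S). \tag{2}$$

**Dynamic model.** Starting from $V_0=\emptyset$, a sequence $\Xi$ of insertions and deletions produces the sets $V_1,V_2,\dots$. Let $OPT_t=\max\{f(S):S\subseteq V_t,\ |S|\le k\}$. As in [1], an algorithm is an *$\alpha$-approximation* if, at each time $t$, it outputs a subset of $V_t$ of size at most $k$ whose expected value is at least $OPT_t/\alpha$.

**Query complexity.** A query returns $f(A)$ for a chosen set $A$, and answers may be stored. Our proof covers both readings of "expected (amortized)": a bound on the expected cost of each update, and a bound on the expected total cost of each prefix of $\Xi$. As usual, $0<\varepsilon\le1$, $g\ge1$, and $\log k$ is read as at least $1$ inside $O(\cdot)$.

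**Oblivious adversarial model.** As in [1], the function $f$ and the sequence $\Xi$ are fixed before any random bits are drawn.

### 1.2 Related Work

**Offline algorithms.** Feige, Mirrokni, and Vondrák [8] proved that a uniformly random set is a $4$-approximation for unconstrained maximization. They treat the random choices inside and outside an optimal set separately, and the proof of Lemma 2.1 below adapts that argument. The reduction in [1] descends from Gupta, Roth, Schoenebeck, and Talwar [9]. We borrow their observation that two disjoint sets cannot both destroy the value of a third set by being added to it.

Running greedy on a random sample to handle non-monotonicity is due to Feldman, Harshaw, and Karbasi; see [11]. Barbosa, Ene, Nguyen, and Ward [5] run greedy on the parts of a random partition. Both analyses use the way greedy makes its choices. For example, [11] postpones each element's coin flip until greedy is about to select it. Such arguments do not apply to a black box, whose output may depend arbitrarily on the sample. Our contribution is to show that Property 1 alone is enough.

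**Streaming algorithms.** The geometric grid of thresholds comes from Badanidiyuru, Mirzasoleiman, Karbasi, and Krause [4]. Kazemi et al. [12] use the value of the best current solution to decide which thresholds matter, and our choice of threshold is in the same spirit. Subsampling also gives a $(3+2\sqrt2)$-approximation for insertion-only streams [11].

**Dynamic algorithms.** Lattanzi et al. [13] and Monemizadeh [14] gave the first dynamic algorithms for monotone functions. Sending an element only to thresholds near its singleton value is a device used in [13] and [1]. Keeping one fair bit per element is the standard baseline for the unconstrained dynamic problem [10].

Two later papers achieve better ratios than ours for non-monotone functions. The algorithm of [3] handles $p$-matchoids and, for a cardinality constraint, is a $(3+2\sqrt2+\varepsilon)$-approximation with $O(\varepsilon^{-3}k^4\log^2k)$ expected amortized queries. The paper [15] obtains nearly $28\%$ of the optimum with update cost polynomial in $k$ and $1/\varepsilon$. These stated bounds do not scale with $g$, so they do not imply Theorem 1.2. We know of no earlier proof of that theorem besides the one in [1].

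## 2 Dynamic algorithm

We color the elements at random with two colors, run the thresholding algorithm on each color class for a grid of thresholds, and output the best set at hand. The following lemma is proved after the description of the algorithm.

**Lemma 2.1 (Approximation Guarantee).** *At every time $t$, the value $Y$ of the output satisfies $\mathbf E[Y]\ge OPT_t/(6+\varepsilon)$.*

**Initialization.** Put $\delta=\varepsilon/2$ and $\Gamma=\{(1+\delta)^i:i\in\mathbb Z\}$, and query $f(\emptyset)$. Each $v\in V$ has an independent, uniformly random color $\chi(v)\in\{1,2\}$, which never changes. For each color $c$ and each $\tau\in\Gamma$, let $\mathcal I_{c,\tau}$ be an instance of the $\tau$-thresholding algorithm with its own random bits.

Colors are drawn, and instances are created, only when first needed. An instance that has received no update reports $\emptyset$ and trivially satisfies Property 1(b).

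> **Algorithm 1:** Update$(v)$, for an insertion or deletion of $v$ at time $t$
>
> 1. Query $f(v)$.
> 2. For each $\tau\in\Gamma$ with $\tau\le f(v)<k\tau$, pass the update to $\mathcal I_{\chi(v),\tau}$ and query the value of the set it now reports.
> 3. Output the most valuable set among $\emptyset$, the singletons of $V_t$, and the sets reported by the instances.

Step 3 uses only stored values, and its output is always feasible. Let $A_c=\{v\in V_t:\chi(v)=c\}$. At time $t$, the instance $\mathcal I_{c,\tau}$ holds exactly the elements $v\in A_c$ with $\tau\le f(v)<k\tau$.

**Analysis.** Fix a time $t$ and an optimal set $O\subseteq V_t$, chosen independently of all random bits. Write $O_c=O\cap A_c$. We begin with a statement that holds in every execution.

**Lemma 2.2.** *For every coloring and every choice of the instances' random bits, there are sets $T_1,T_2$ with $O_c\subseteq T_c\subseteq A_c$ and*

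$$f(T_1)+f(T_2)\le(3+\delta)\,Y.$$

*Proof.* If $Y=0$, then $f$ vanishes on $\emptyset$ and on the singletons of $V_t$. By (1) it vanishes on all subsets of $V_t$, and we take $T_c=O_c$.

Otherwise, choose $\tau\in\Gamma$ with $Y<k\tau\le(1+\delta)Y$. Let $S_c\subseteq A_c$ be the set reported by $\mathcal I_{c,\tau}$. Since $f(S_c)\le Y<k\tau$, Property 1(a) fails, so Property 1(b) holds.

Consider any $v\in A_c\setminus S_c$. Step 3 ensures $f(v)\le Y<k\tau$, so either $v$ is held by $\mathcal I_{c,\tau}$ or $f(v)<\tau$. In both cases $\Delta(v|S_c)<\tau$, by Property 1(b) or by (2), respectively.

Set $T_c=S_c\cup O_c$. Then (2) gives $f(T_c)\le Y+\tau|O_c|$. Summing over both colors,

$$f(T_1)+f(T_2)\le 2Y+k\tau\le(3+\delta)Y. \qquad\square$$

**Proof of Lemma 2.1.** Obtain a coloring $\chi'$ from $\chi$ by switching the color of every element *outside* $O$. Run the algorithm a second time on $\Xi$ with $\chi'$, and use primes for the quantities in this execution. Since $O$ is fixed, $\chi'$ is also a uniformly random coloring, so $\mathbf E[Y']=\mathbf E[Y]$.

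The two colorings agree exactly on $O$. Thus $O'_c=O_c$ and $A_c\cap A'_c=O_c$. The sets given by Lemma 2.2 in the two executions satisfy $O_c\subseteq T_c\subseteq A_c$ and $O_c\subseteq T'_c\subseteq A'_c$, so

$$T_c\cap T'_c=O_c.$$

Apply (1) to the union $O_1\cup O_2=O$, then to these two intersections, and finally use Lemma 2.2:

$$OPT_t\ \le\ f(O_1)+f(O_2)\ \le\ \sum_{c=1}^{2}\bigl(f(T_c)+f(T'_c)\bigr)\ \le\ (3+\delta)(Y+Y'). \tag{3}$$

Taking expectations gives $OPT_t\le(6+2\delta)\,\mathbf E[Y]=(6+\varepsilon)\,\mathbf E[Y]$. $\square$

**Lemma 2.3 (Query Complexity).** *Algorithm 1 makes $O(g\,\varepsilon^{-1}\log k)$ expected (amortized) queries per update.*

*Proof.* An update of $v$ is passed to one instance for each point of $\Gamma$ in $(f(v)/k,\ f(v)]$. There are at most $L=\lceil\log_{1+\delta}k\rceil=O(\varepsilon^{-1}\log k)$ such points. Outside the instances, the update therefore costs at most $L+1$ queries.

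Condition on the coloring. Each instance then receives a fixed subsequence of $\Xi$, independent of its own random bits, so its query bound applies. If that bound holds per update, the instances spend $O(Lg)$ expected queries on each update of $\Xi$. If it is amortized, they receive at most $tL$ updates in total by time $t$, and so spend $O(tLg)$ expected queries in total. Averaging over the coloring completes the proof. $\square$

**Proof of Theorems 1.3 and 1.2.** Lemmas 2.1 and 2.3 give Theorem 1.3, and neither uses Property 2. Theorem 1.2 follows because $6+\varepsilon\le 8+\varepsilon\le10+\varepsilon$ and $g\le\min(k,g)\cdot g$. $\square$

## 3 Conclusion

We have reproved the Reduction Metatheorem of [1] with a better ratio, fewer queries, and a weaker hypothesis. The argument rests on one fact: two colorings that agree only on an optimal set cannot both lead to a poor output. Because (3) holds in every execution, it also shows that $Y\ge OPT_t/(6+\varepsilon)$ with probability at least $1/2$. The best of $r$ independent copies therefore achieves this value, at any fixed time, with probability at least $1-2^{-r}$.
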